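\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\f}{\infty}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Common points of different Cantor sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an integer $m\ge2$ and $\la\in(0,1/m]$, let $K_\la$ be the set of all sums $\sum_{i\ge1}d_i\la^i$ with digits in $\set{0,\ldots,m-1}$, and let $\La(x)$ be the set of $\la$ for which $x\in K_\la$. Jiang, Kong and Li proved that $\La(x)\cap\La(y)$ has Hausdorff dimension one for all $x,y\in(0,1)$. We give a short elementary proof, which works for any finite number of points and needs no outside theorem on intersections of Cantor sets. It rests on one inequality comparing the lengths of two gaps of $\La(x)$ with the distance between them. The same tools recover the topological structure, the Lebesgue measure and the local dimension of $\La(x)$.
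\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $m\ge2$. For $\la\in(0,1/m]$, the $m$ similarities $t\mapsto\la(t+i)$, $0\le i\le m-1$, generate the self-similar set
\[
K_\la=\set{\sum_{i=1}^\f d_i\la^i: d_i\in\set{0,1,\ldots,m-1}}.
\]
This is the interval $[0,1]$ if $\la=1/m$ and a Cantor set otherwise. In both cases its Hausdorff dimension is $D(\la):=\log m/(-\log\la)$ (cf.~\cite{Hut}). Jiang, Kong and Li \cite{JKL} asked how many of these sets pass through a given point $x\in(0,1)$, that is, how large the set
\[
\La(x):=\set{\la\in(0,1/m]: x\in K_\la}
\]
is. They determined its topology and its local dimension, and they proved that $\La(x)\cap\La(y)$ always has full Hausdorff dimension. This paper gives a short self-contained proof of the last result, and of the other two along the way.

The question goes back to Boes, Darst and Erd\H os \cite{BDE}, who showed that the analogous parameter set for a family of fat Cantor sets is of first category. A counterpart for $\la>1/m$, the set of bases in which $x$ has a unique expansion, was studied by Kong, Li, L\"u, Wang and Xu \cite{KLLWX}.

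The proof of the intersection theorem in \cite{JKL} has several stages. It constructs a sequence of Cantor subsets of $\La(x)$ and shows that their thickness, in the sense of Newhouse \cite{New}, tends to infinity. It then compares the convex hulls of consecutive subsets, deduces that infinitely many of the subsets for $x$ are interleaved with subsets for $y$, and applies the theorem of Hunt, Kan and Yorke \cite{HKY} on thick intersections. Later, Jiang, Kong, Li and Wang \cite{JKLW} treated finitely many points for the related family generated by $\set{\la t,\la t+1-\la}$. They glue thick Cantor subsets together and use a refinement of the Hunt--Kan--Yorke theorem drawn from its proof. They also point out that the method of \cite{JKL} is limited to two points.

We state the results in the order in which they are proved. The first three are due to \cite{JKL}. A \emph{topological Cantor set} is a non-empty compact subset of $\R$ without interior points and without isolated points.

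\begin{theorem}\label{th:top}
If $x\in(0,1)$, then $\La(x)$ is a topological Cantor set whose convex hull is $[\frac{x}{m-1+x},\frac1m]$.
\end{theorem}

Near each of its points $\la$, the set $\La(x)$ is as large as $K_\la$.

\begin{theorem}\label{th:loc}
If $x\in(0,1)$ and $\la\in\La(x)$, then
\[
\lim_{\de\to0^+}\dim_H\big(\La(x)\cap(\la-\de,\la+\de)\big)=\dim_HK_\la .
\]
\end{theorem}

\begin{corollary}\label{cor:dim}
If $x\in(0,1)$, then $\La(x)$ has Lebesgue measure zero and Hausdorff dimension one. Moreover, every open interval $V$ that meets $\La(x)$ satisfies
\begin{equation}\label{eq:segment}
\dim_H(\La(x)\cap V)=\sup_{\la\in\La(x)\cap V}\dim_HK_\la .
\end{equation}
\end{corollary}

The main theorem concerns intersections. For $p=2$ it is \cite[Theorem 1.6]{JKL}, and for general $p$ it is the analogue of \cite[Theorem 1.4]{JKLW} for the present family.

\begin{theorem}\label{th:main}
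If $p\ge1$ and $x_1,\ldots,x_p\in(0,1)$, then
\[
\dim_H\big(\La(x_1)\cap\cdots\cap\La(x_p)\big)=1.
\]
\end{theorem}

Our simplification is to estimate the distance between two \emph{arbitrary} gaps of $\La(x)$ (Lemma \ref{lem:gaps}). The estimate shows that on one small interval $[1/m-\de,1/m]$, the same for all the points $x_j$, the gaps of each $\La(x_j)$ are short and far apart. So no auxiliary Cantor subsets have to be built, glued or interleaved. It remains to subdivide this interval repeatedly, discarding at most one piece for each $x_j$ in each subdivision (Lemma \ref{lem:count}). The idea of this last step is known. It is the counting argument of Broderick, Fishman and Simmons \cite[Section 3]{BFS} for McMullen's absolute game \cite{McM}, combined with Yavicoli's strategy for thick sets \cite{Yav}. We prove what we need directly, without games.

Section \ref{sec:top} describes the gaps of $\La(x)$ and proves Theorem \ref{th:top}. Section \ref{sec:loc} proves Theorem \ref{th:loc} and Corollary \ref{cor:dim}. Section \ref{sec:int} proves Theorem \ref{th:main}, using only the description of the gaps and Lemmas \ref{lem:basic}, \ref{lem:gaps} and \ref{lem:holder}.

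\section{Topological structure and gaps of $\La(x)$}\label{sec:top}

Let $\Sigma=\set{0,\ldots,m-1}^\N$, and write $\pi_\la(\bd)=\sum_{i\ge1}d_i\la^i$ for $\bd=(d_i)\in\Sigma$. Then $K_\la=\pi_\la(\Sigma)$, and its largest point is
\[
h(\la):=\frac{(m-1)\la}{1-\la}\le1 .
\]
For a word $\w=w_1\ldots w_n$ with $w_n<m-1$, put $\w^+=w_1\ldots w_{n-1}(w_n+1)$. The length of an interval $J$ is denoted by $|J|$.

We recall the usual construction of $K_\la$ for $\la<1/m$. The \emph{basic intervals of level $n$} are the intervals $[\pi_\la(\w0^\f),\pi_\la(\w(m-1)^\f)]$, where $\w$ has length $n$. They are pairwise disjoint and have length $\la^nh(\la)$. The set $[0,h(\la)]\setminus K_\la$ is the disjoint union of the open intervals
\[
U_\w(\la):=\big(\pi_\la(\w(m-1)^\f),\ \pi_\la(\w^+0^\f)\big),
\]
where $\w$ runs over the non-empty words whose last digit is less than $m-1$. If $\w$ has length $n$, then
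\begin{equation}\label{eq:U}
|U_\w(\la)|=\frac{1-m\la}{1-\la}\,\la^n\le 2m\Big(\frac1m-\la\Big)\la^n .
\end{equation}
For $\la=1/m$ the two endpoints coincide and $U_\w(\la)$ is empty.

Fix $x\in(0,1)$ for the rest of this section. The following inequality converts distances in $K_\mu$ into distances between parameters. Its two halves are implicit in the proofs of \cite[Lemmas 2.5 and 3.3]{JKL}.

\begin{lemma}\label{lem:basic}
Let $\la,\mu\in(0,1/m]$ and $\bd\in\Sigma$ with $\pi_\la(\bd)=x$. Then
\[
mx\,|\mu-\la|\le|\pi_\mu(\bd)-x|\le 2m\,|\mu-\la| .
\]
\end{lemma}

\begin{proof}
Put $f(t)=\pi_t(\bd)$. On $(0,1/m]$ we have $0\le f'(t)\le(m-1)/(1-t)^2\le 2m$, which gives the upper bound. Let $s=\min\set{\la,\mu}$ and $t=\max\set{\la,\mu}$. Since $f(s)/s\le f(t)/t$ and $f(t)\ge x$, we get $f(t)-f(s)\ge f(t)(t-s)/t\ge mx(t-s)$.
\end{proof}

Put $\la_x=x/(m-1+x)<1/m$, so that $x\le h(\la)$ if and only if $\la\ge\la_x$. Then
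\begin{equation}\label{eq:La}
\La(x)=\Big[\la_x,\frac1m\Big]\setminus\bigcup_\w G_\w,\qquad\text{where}\quad G_\w:=\set{\la\in(0,1/m]:x\in U_\w(\la)}.
\end{equation}
The sets $G_\w$ are pairwise disjoint, because the intervals $U_\w(\la)$ are disjoint for each $\la$.

The two endpoints of $U_\w(\la)$ are continuous, strictly increasing functions of $\la$. They tend to $0$ as $\la\to0$, and they take a common value at $1/m$. If $G_\w$ is not empty, this common value exceeds $x$. Hence $G_\w$ is an open interval $(\al,\beta)$ with
\begin{equation}\label{eq:ends}
\pi_\al(\w^+0^\f)=x=\pi_\beta(\w(m-1)^\f)\qquad\text{and}\qquad\la_x<\al<\beta<\frac1m .
\end{equation}
Here $\al>\la_x$ because $x=\pi_\al(\w^+0^\f)<h(\al)$. We call a non-empty $G_\w$ a \emph{gap} of $\La(x)$, and we call the length of $\w$ its \emph{level}.

\begin{lemma}\label{lem:gaps}
Let $G=(\al,\beta)$ be a gap of $\La(x)$ of level $n$.
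\begin{enumerate}[{\rm(i)}]
\item For both $t=\al$ and $t=\beta$,
\[
|G|\le\frac2x\Big(\frac1m-t\Big)t^n .
\]
\item If $G'$ is a gap of $\La(x)$ lying to the right of $G$, then
\[
\min\set{|G|,|G'|}\le\frac{4m}{x^2}\Big(\frac1m-\beta\Big)\dist(G,G').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G=G_\w$.

(i) By \eqref{eq:ends} and Lemma \ref{lem:basic},
\begin{align*}
mx|G|&\le x-\pi_\al(\w(m-1)^\f)=|U_\w(\al)|,\\
mx|G|&\le\pi_\beta(\w^+0^\f)-x=|U_\w(\beta)|.
\end{align*}
Now apply \eqref{eq:U}.

(ii) Let $\gamma\ge\beta$ be the left endpoint of $G'$, and let $k$ be the larger of the levels of $G$ and $G'$. Apply (i) to a gap of level $k$ among the two, with $t=\beta$ if it is $G$ and with $t=\gamma$ if it is $G'$. In either case
\begin{equation}\label{eq:small}
\min\set{|G|,|G'|}\le\frac2x\Big(\frac1m-\beta\Big)\gamma^k .
\end{equation}
Now consider the basic intervals of level $k$ of $K_\gamma$. By \eqref{eq:ends} for $G'$, the point $x$ is the left endpoint of one of them. The point $z=\pi_\gamma(\w(m-1)^\f)$ is the right endpoint of one of them, and $z\ge\pi_\beta(\w(m-1)^\f)=x$. Since these intervals are pairwise disjoint, $z-x$ is at least their common length. Together with $x\le h(\gamma)$ and Lemma \ref{lem:basic}, this gives
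\[
x\gamma^k\le h(\gamma)\gamma^k\le z-x\le2m(\gamma-\beta).
\]
Substituting $\gamma^k\le 2m(\gamma-\beta)/x$ into \eqref{eq:small} proves (ii).
\end{proof}

Lemma \ref{lem:basic} also provides efficient covers of $\La(x)$.

\begin{lemma}\label{lem:cover}
For $q\in(0,1/m]$ we have $\dim_H(\La(x)\cap(0,q])\le D(q)$. In particular, $\La(x)$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Suppose that $\la,\mu\le q$ and $\pi_\la(\bc)=x=\pi_\mu(\bd)$, where $\bc$ and $\bd$ have the same first $n$ digits. By Lemma \ref{lem:basic},
\[
mx|\mu-\la|\le|\pi_\mu(\bc)-\pi_\mu(\bd)|\le\mu^nh(\mu)\le q^n .
\]
So for every $n$ the set $\La(x)\cap(0,q]$ is covered by $m^n$ sets of diameter at most $q^n/(mx)$, which gives the dimension bound. As $D(q)<1$ for $q<1/m$, the set $\La(x)\setminus\set{1/m}$ is a countable union of null sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:top}]
By \eqref{eq:La} and \eqref{eq:ends}, the set $\La(x)$ is compact, its convex hull is $[\la_x,1/m]$, and the gaps are the components of $[\la_x,1/m]\setminus\La(x)$. It has no interior points by Lemma \ref{lem:cover}. An isolated point would be an endpoint shared by a gap and the convex hull, or by two gaps. The first case is excluded by \eqref{eq:ends} and the second by Lemma \ref{lem:gaps}(ii).
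\end{proof}

\section{Local dimension of $\La(x)$}\label{sec:loc}

All our lower bounds for dimension come from the following standard fact.

\begin{lemma}\label{lem:holder}
Let $k\ge2$ be an integer, $r\in(0,1)$ and $C>0$. Suppose that a map $\varphi:\set{0,\ldots,k-1}^\N\to\R$ satisfies $|\varphi(\bc)-\varphi(\bd)|\ge Cr^n$ whenever $\bc$ and $\bd$ first differ at position $n$. Then the image $E$ of $\varphi$ satisfies
\[
\dim_HE\ge s:=\frac{\log k}{-\log r}.
\]
\end{lemma}

\begin{proof}
Since $\varphi$ is injective, $\varphi(\bd)\mapsto\sum_{i\ge1}d_ik^{-i}$ is a well-defined map from $E$ onto $[0,1]$. If $\bc$ and $\bd$ first differ at position $n$, the two sums differ by at most
\[
k^{1-n}=kr^{ns}\le kC^{-s}|\varphi(\bc)-\varphi(\bd)|^s .
\]
A H\"older map of exponent $s$ multiplies Hausdorff dimension by at most $1/s$ \cite[Proposition 2.3]{Fal}. Hence $1\le(\dim_HE)/s$.
\end{proof}

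\begin{lemma}\label{lem:lower}
Let $x\in(0,1)$, $\la\in\La(x)$ and $0<a<\la<b<1/m$. Then
\[
\dim_H(\La(x)\cap(a,b))\ge D(a).
\]
\end{lemma}

\begin{proof}
Take a sequence whose image under $\pi_\la$ is $x$. Its image under $\pi_a$ is less than $x$, and its image under $\pi_b$ is greater than $x$. So a sufficiently long prefix $\w$ of it, of length $\ell$ say, satisfies $\pi_a(\w(m-1)^\f)<x<\pi_b(\w0^\f)$. By the intermediate value theorem, each $\bc\in\Sigma$ determines a point $\varphi(\bc)\in\La(x)\cap(a,b)$ with $\pi_{\varphi(\bc)}(\w\bc)=x$.

Suppose that $\bc$ and $\bd$ first differ at position $n$, and put $\mu=\varphi(\bc)$. Between $x=\pi_\mu(\w\bc)$ and $\pi_\mu(\w\bd)$ lies an interval $U_{\mathbf v}(\mu)$ with $\mathbf v$ of length $\ell+n$. By Lemma \ref{lem:basic} and \eqref{eq:U},
\[
2m|\varphi(\bc)-\varphi(\bd)|\ge|\pi_\mu(\w\bd)-x|\ge|U_{\mathbf v}(\mu)|\ge(1-mb)a^{\ell+n}.
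\]
Now apply Lemma \ref{lem:holder} with $k=m$ and $r=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loc} and Corollary \ref{cor:dim}]
The function $D$ is continuous and increasing. Let $V$ be an open interval meeting $\La(x)$. Lemma \ref{lem:cover} with $q=\sup(\La(x)\cap V)$ gives the upper bound in \eqref{eq:segment}. If $\la\in\La(x)\cap V$ and $\la<1/m$, then Lemma \ref{lem:lower}, with $(a,b)\subset V$ shrinking to $\la$, gives $\dim_H(\La(x)\cap V)\ge D(\la)$. Since $1/m$ is not isolated in $\La(x)$, omitting it does not change the supremum in \eqref{eq:segment}. This proves \eqref{eq:segment}.

Taking $V=(\la-\de,\la+\de)$ and letting $\de\to0$ yields Theorem \ref{th:loc}. Taking $V=(0,1)$ yields $\dim_H\La(x)=1$. The statement on Lebesgue measure is part of Lemma \ref{lem:cover}.
\end{proof}

\section{Large intersection of $\La(x_1),\ldots,\La(x_p)$}\label{sec:int}

\subsection{The gaps near $1/m$}
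Let $N\ge2$, and let $I$ be a compact interval of positive length. We say that a set $F\subset\R$ is \emph{$N$-thick on $I$} if $I\setminus F$ is covered by a family $\mathcal G$ of open intervals such that
\begin{enumerate}[(a)]
\item $|G|\le|I|/N$ for all $G\in\mathcal G$;
\item $\dist(G,G')\ge N^2\min\set{|G|,|G'|}$ for all distinct $G,G'\in\mathcal G$.
\end{enumerate}
Condition (b) is a form of Newhouse's thickness condition \cite{New}.

\begin{proposition}\label{prop:thick}
Let $x\in(0,1)$ and $N\ge2$. For every sufficiently small $\de>0$, the set $\La(x)$ is $N$-thick on $I_\de:=[1/m-\de,1/m]$.
\end{proposition}

\begin{proof}
Choose $n_0$ with $2m^{-n_0}/x\le1/N$. There are finitely many gaps of level less than $n_0$, and by \eqref{eq:ends} their right endpoints are less than $1/m$. So for all small $\de$ the interval $I_\de$ meets none of them, $I_\de\subset[\la_x,1/m]$, and $4m\de/x^2\le N^{-2}$.

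Let $\mathcal G$ consist of the gaps that meet $I_\de$. By \eqref{eq:La} they cover $I_\de\setminus\La(x)$. Each $(\al,\beta)\in\mathcal G$ has level at least $n_0$ and satisfies $1/m-\beta<\de$. Hence Lemma \ref{lem:gaps}(i) with $t=\beta$ gives (a), and Lemma \ref{lem:gaps}(ii) gives (b).
\end{proof}

\subsection{Large intersections}
The next lemma is a direct version of the argument from \cite{BFS,Yav} mentioned in the introduction.

\begin{lemma}\label{lem:count}
Let $p\ge1$ and $M\ge p+2$ be integers. If $F_1,\ldots,F_p$ are $2M$-thick on the same interval $I$, then
\[
\dim_H(F_1\cap\cdots\cap F_p)\ge\frac{\log(M-p)}{\log(2M)} .
\]
\end{lemma}

\begin{proof}
Put $N=2M$, and let $\mathcal G_1,\ldots,\mathcal G_p$ be the families given by the definition. Call a closed interval $J\subset I$ \emph{good} if every member of $\mathcal G_1\cup\cdots\cup\mathcal G_p$ that meets $J$ has length at most $|J|/N$. By (a), $I$ is good.

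Cut a good interval $J$ into $N$ closed pieces of equal length, and keep the first, the third, and so on. The $M$ kept pieces have length $|J|/N$ and are at least $|J|/N$ apart. A kept piece that is not good meets a member $G$ of some $\mathcal G_j$ with
\[
|J|/N^2<|G|\le|J|/N .
\]
For each $j$, at most one such $G\in\mathcal G_j$ meets $J$, since by (b) two of them would be more than $|J|$ apart. This $G$ is open and has length at most $|J|/N$, so it meets at most one kept piece. Therefore at least $M-p$ of the kept pieces are good.

Starting from $I$, select $M-p$ good kept pieces in every selected interval, and label them $0,\ldots,M-p-1$. Each $\bd\in\set{0,\ldots,M-p-1}^\N$ then specifies a nested sequence of good intervals, which shrinks to a point $\varphi(\bd)\in I$. A member of $\mathcal G_j$ containing $\varphi(\bd)$ would meet arbitrarily short good intervals, which is impossible. So $\varphi(\bd)\in F_1\cap\cdots\cap F_p$. If $\bc$ and $\bd$ first differ at position $n$, then $|\varphi(\bc)-\varphi(\bd)|\ge|I|N^{-n}$. Lemma \ref{lem:holder} with $k=M-p$ and $r=1/N$ finishes the proof.
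\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $M\ge p+2$ be an integer. By Proposition \ref{prop:thick}, there is a $\de>0$ such that $\La(x_1),\ldots,\La(x_p)$ are all $2M$-thick on $I_\de$. By Lemma \ref{lem:count},
\[
1\ge\dim_H\bigcap_{j=1}^p\La(x_j)\ge\frac{\log(M-p)}{\log(2M)} ,
\]
and the right-hand side tends to $1$ as $M\to\f$.
\end{proof}

\begin{remark}
The two by-products in \cite[Remark 4.3]{JKL} on sums and progressions also follow. Let $p\ge2$ and $M=p+2$. Choose $\de$ such that $\La(x)$ is $6M$-thick on $I_\de$, and let $c$ be the midpoint of $I_\de$. For $|t|\le\de/3$, the sets $\La(x)-t$ and $2c+t-\La(x)$ are $2M$-thick on the middle third of $I_\de$. By Lemma \ref{lem:count}, the sets
\[
\La(x)\cap\big(2c+t-\La(x)\big)\qquad\text{and}\qquad\bigcap_{j=1}^p\Big(\La(x)-\frac{j\de}{3p}\Big)
\]
are not empty. So $\La(x)+\La(x)$ contains the interval $[2c-\de/3,2c+\de/3]$, and $\La(x)$ contains an arithmetic progression with $p$ terms.
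\end{remark}

\end{document}
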